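\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\renewcommand\P{\mathbb{P}}
\newcommand\sV{\mathcal{V}}
\newcommand\sP{\mathcal{P}}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\spn{span}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\begin{document}
\title{Plane Quartics by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H45; Secondary: 14H50, 14P05, 14Q05}

\begin{abstract}
We derive the $63$ Gram matrices of rank three and the $36$ symmetric
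determinantal representations of a smooth plane quartic from its $28$
bitangents, using only linear algebra and B\'ezout's theorem. Both numbers
come from double counting, and both kinds of matrices are given by closed
formulas over the field of the bitangents. Over the reals, the same formulas
lead to short proofs that Vinnikov quartics have definite representations, and
that the eight ways of writing a positive quartic as a sum of three squares
form two complete graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(x,y,z)$ be a quartic form whose curve $\sV_\C(f)\subset\P^2$ is smooth.
We study two ways of writing $f$. The first is
\begin{equation}\label{eq:gram}
 f \,=\, v^TGv,\qquad v=(x^2,y^2,z^2,xy,xz,yz)^T,
\end{equation}
where $G$ is a symmetric $6{\times}6$-matrix, called a \emph{Gram matrix} of
$f$. Gram matrices of rank $3$ correspond to identities $f=q_1^2+q_2^2+q_3^2$,
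up to orthogonal transformations of the $q_i$. The second is a
\emph{determinantal representation}
\begin{equation}\label{eq:det}
 \det(M)\,=\,c\cdot f,\qquad M=xA+yB+zC,\quad c\in\C^*,
\end{equation}
where $A,B,C$ are symmetric $4{\times}4$-matrices. The representations $M$ and
$T^TMT$, for $T\in{\rm GL}_4(\C)$, are \emph{equivalent}. Each equivalence
class has members with $c=1$.

A \emph{bitangent} is a line on which $f$ restricts to a square. By Pl\"ucker's
formulas there are exactly $28$ of them. Indeed, the dual curve has degree $12$
and genus $3$, so its $\delta$-invariants add up to $52$. An ordinary bitangent
or an ordinary flex contributes $1$ to this sum, and a hyperflex contributes
$3$. Now subtract the $24$ flexes, among which a hyperflex counts twice.
When $f$ has rational coefficients, we write $K$ for the field of definition of
the $28$ bitangents. Our aim is a simple proof of the central result of
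Plaumann, Sturmfels and Vinzant \cite[Theorems 3.1 and 5.1]{PSV}.

\begin{Thm}\label{thm:main}
A smooth quartic $f$ has exactly $63$ Gram matrices of rank $3$ and exactly
$36$ classes of determinantal representations. If $f\in\Q[x,y,z]$, then all
these Gram matrices, and one member of each class, can be computed from the
bitangents by rational arithmetic over $K$.
\end{Thm}

The number $36$ is due to Hesse \cite{Hes}, and the number $63$ appears in
Coble's book \cite{Cob}. The modern proofs identify the two sets with the
non-zero $2$-torsion points of the Jacobian and with the even theta
characteristics, and they recover the matrices from resolutions of line bundles
\cite{Bea,Dol,PRSS}. The constructive treatment in \cite{PSV} finds one
determinantal representation by Dixon's method \cite{Dix}, which rests on Max
Noether's theorem. It reaches the other $35$ through Cremona transformations
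and Coble's theorem on self-associated points, and it then obtains the Gram
matrices from Hesse's description of the Steiner complexes.

We reverse this order, and none of these tools is needed. The Gram matrices
come first, by completing a square. Each of them yields determinantal
representations with zero diagonal, and we count those in two ways. The whole
proof is summarized by
\[
 63\,=\,\frac{\binom{28}{2}}{6}
 \qquad\text{and}\qquad
 36\,=\,\frac{63\cdot 12\cdot 10\cdot 8}{8\cdot 7\cdot 6\cdot 5}.
\]

The geometric ingredients are classical. The first quotient already occurs in
\cite[\S 5]{PSV}, and the six pairs of bitangents behind it are in Salmon's book
\cite[Chapter VI]{Sal}. Determinants with zero diagonal express the old normal
form $\sqrt{\ell_1\ell_1'}+\sqrt{\ell_2\ell_2'}+\sqrt{\ell_3\ell_3'}=0$ of a
quartic; see \cite[Chapter VI]{Sal} and \cite[Chapter 6]{Dol}. They appear in
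\cite[\S 3]{PSV} as principal minors of the bitangent matrix. Our contribution
is the bijection in Proposition~\ref{prop:hollow}, which turns this normal form
into a proof of Hesse's theorem, existence included. We have not found this
argument in the literature. It is special to degree four, and we make no claim
about running times.

The paper has four further sections. Section~\ref{sec:gram} treats the Gram
matrices, and Section~\ref{sec:hollow} completes the proof of
Theorem~\ref{thm:main}. The last two sections apply the method to the two
principal results of \cite{PSV} on real quartics. In Section~\ref{sec:vinnikov}
we write the inner oval of a Vinnikov quartic as a spectrahedron, without
invoking the Helton--Vinnikov theorem. In Section~\ref{sec:graph} we determine
the Steiner graph of a positive quartic, including its number of vertices, by
means of a mapping degree.

\section{Gram Matrices and Pairs of Bitangents}\label{sec:gram}

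Let $S$ be the six-dimensional space of quadratic forms, which we call conics.
We regard symmetric $6{\times}6$-matrices as symmetric tensors over $S$, and we
write $p\circ q=\frac12(p\otimes q+q\otimes p)$. Then $G$ is a Gram matrix of
$f$ if replacing $\circ$ by ordinary multiplication turns $G$ into $f$. A
tensor of rank at most $2$ has the form $p\circ q$. Since $f$ is irreducible,
\emph{every Gram matrix of $f$ has rank at least $3$}.

Let $G$ be a Gram matrix of rank $3$. It is a linear map $S^*\to S$, and its
image $U$ carries the non-degenerate symmetric bilinear form
$\langle G\phi,G\psi\rangle=\phi(G\psi)$. If $G=\sum N_{ij}\,p_i\circ p_j$ for
a basis $p_1,p_2,p_3$ of $U$, then the matrix $(\langle p_i,p_j\rangle)$ is
$N^{-1}$. The \emph{isotropic} conics of $G$, those $q\in U$ with
$\langle q,q\rangle=0$, form a smooth curve $\Gamma$ of degree two in the plane
$\P(U)$.

A non-zero isotropic vector extends to a hyperbolic pair. Hence a conic
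$q\neq0$ is isotropic for $G$ if and only if
\begin{equation}\label{eq:pqr}
 G\,=\,p\circ p-q\circ r\qquad\text{for some }p,r\in S.
\end{equation}
In that case $f=p^2-qr$, and $\Gamma$ consists of $r$ and the conics
\begin{equation}\label{eq:qt}
 q_t\,=\,q+2tp+t^2r .
\end{equation}
We have $\langle q_s,q_t\rangle=-2(s-t)^2$ and $\langle r,q_t\rangle=-2$.

\begin{Lemma}\label{lem:six}
Exactly six points of $\Gamma$ are singular conics. Each of them is a product
of two distinct bitangents.
\end{Lemma}

\begin{proof}
Let $q\in\Gamma$ be singular at a point $a$, and write $G$ as in
\eqref{eq:pqr}. Then $p(a)\neq0$, since otherwise $f=p^2-qr$ would be singular
at $a$. As $p$ has a zero on every line, $q$ is not a double line. So
$q=\ell\ell'$ for two distinct lines, and $f$ equals $p^2$ on both.

The symmetric $3{\times}3$-matrix of $q$ has rank $2$, so its adjugate is
$\kappa aa^T$ with $\kappa\neq0$. The derivative of $\det(q_t)$ at $t=0$ is
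therefore $2\kappa\,p(a)\neq0$. Thus all zeros of the cubic form $\det$ on
$\Gamma$ are simple, and there are $2\cdot3=6$ of them.
\end{proof}

These six pairs of bitangents are the \emph{Steiner complex} of $G$.

\begin{Lemma}\label{lem:pair}
Every pair $\{\ell,\ell'\}$ of distinct bitangents lies in the Steiner complex
of exactly one Gram matrix of rank $3$. This matrix is computed rationally from
$f,\ell,\ell'$.
\end{Lemma}

\begin{proof}
Choose coordinates with $\ell=x$ and $\ell'=y$, and put $a=(0,0,1)$ and
$\gamma=f(a)$. If $\gamma=0$, then $f$ vanishes doubly at $a$ along both lines,
so it is singular there. Hence $\gamma\neq0$, and
\[
 f(0,y,z)=\gamma\, g(y,z)^2,\qquad f(x,0,z)=\gamma\, h(x,z)^2,
\]
where $g$ and $h$ are monic in $z$. Their coefficients are found rationally by
completing the square. The conic $p_0=g+h-z^2$ restricts to $g$ and to $h$ on
the two lines. So $f=\gamma p_0^2-xy\,r$ for some conic $r$, and we take
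\begin{equation}\label{eq:formulaG}
 G\,=\,\gamma\,p_0\circ p_0-(xy)\circ r .
\end{equation}

For uniqueness, let $G=p\circ p-(xy)\circ r$ and $G'=p'\circ p'-(xy)\circ r'$
be Gram matrices of $f$. Then $xy$ divides $(p-p')(p+p')$. The two factors
cannot both vanish at $a$, because $p(a)^2=\gamma$. So $xy$ divides one of
them, and $G-G'=(xy)\circ w$ for some conic $w$. Multiplying out gives
$xy\,w=0$, and hence $G=G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, first part]
By the two lemmas, the Steiner complexes partition the $\binom{28}{2}=378$
pairs of bitangents into sets of six. So there are $63$ Gram matrices of rank
$3$, and \eqref{eq:formulaG} computes them over $K$. Sorting the pairs by their
Gram matrix gives the Steiner complexes as well.
\end{proof}

\section{Hollow Matrices and Cayley Octads}\label{sec:hollow}

A determinantal representation $M=(b_{ij})$ is \emph{hollow} if its diagonal is
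zero. Its determinant then depends only on the three conics
$P_1=b_{12}b_{34}$, $P_2=b_{13}b_{24}$ and $P_3=b_{14}b_{23}$:
\begin{equation}\label{eq:heron}
 \det(M)\,=\,P_1^2+P_2^2+P_3^2-2P_1P_2-2P_1P_3-2P_2P_3 .
\end{equation}
The matrix of this quadratic form is $2I-J$, where $J$ is the all-ones
$3{\times}3$-matrix. Its inverse $\frac12(I-J)$ has zero diagonal. Hence, for a
Gram matrix $G$ of rank $3$, a basis $P_1,P_2,P_3$ of its image, and $c\neq0$,
\begin{equation}\label{eq:key}
 cG=\sum_i P_i\circ P_i-2\sum_{i<j}P_i\circ P_j
 \quad\Longleftrightarrow\quad
 \langle P_i,P_j\rangle=\begin{cases}0&\text{for }i=j,\\ -c/2&\text{for }i\neq j.\end{cases}
\end{equation}

Let $\mathcal H$ be the set of hollow representations of $f$ modulo
\emph{scaling}, by which we mean $M\mapsto DMD$ for invertible diagonal
matrices $D$. We count $\mathcal H$ first by Gram matrices and then by
equivalence classes.

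\begin{Prop}\label{prop:hollow}
The elements of $\mathcal H$ are in bijection with the following data: a Gram
matrix $G$ of rank $3$, and a sequence of three different pairs
$(\ell_1,\ell_1')$, $(\ell_2,\ell_2')$, $(\ell_3,\ell_3')$ from its Steiner
complex, each pair being ordered. In particular,
$|\mathcal H|=63\cdot12\cdot10\cdot8$.
\end{Prop}

\begin{proof}
Let $M$ be hollow with $\det(M)=cf$. By \eqref{eq:heron}, the left side of
\eqref{eq:key} defines a Gram matrix $G$ of $f$. Its rank is at least $3$, so
$P_1,P_2,P_3$ are linearly independent, and by \eqref{eq:key} they are
isotropic. Thus the lines $(b_{12},b_{34})$, $(b_{13},b_{24})$,
$(b_{14},b_{23})$ form three different pairs in the Steiner complex of $G$.
Scaling $M$ changes neither $G$ nor these lines.

Conversely, suppose the data are given. Three distinct points of $\Gamma$ are
linearly independent, and no two of them are orthogonal. So the numbers
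$\alpha_i=\langle\ell_j\ell_j',\ell_k\ell_k'\rangle$, for $\{i,j,k\}=\{1,2,3\}$,
are non-zero. The conics $P_i=\alpha_i\ell_i\ell_i'$ satisfy
$\langle P_i,P_j\rangle=\alpha_1\alpha_2\alpha_3$ for $i\neq j$. Now
\eqref{eq:heron} and \eqref{eq:key} show that
\begin{equation}\label{eq:formulaM}
 \det\begin{pmatrix}
 0&\alpha_1\ell_1&\alpha_2\ell_2&\alpha_3\ell_3\\
 \alpha_1\ell_1&0&\ell_3'&\ell_2'\\
 \alpha_2\ell_2&\ell_3'&0&\ell_1'\\
 \alpha_3\ell_3&\ell_2'&\ell_1'&0
 \end{pmatrix}\,=\,-2\,\alpha_1\alpha_2\alpha_3\cdot f,
\end{equation}
and that this hollow matrix has the given data.

Finally, suppose $(b_{ij})$ and $(s_{ij}b_{ij})$ have the same data, where
$s_{ij}\in\C^*$. By \eqref{eq:key}, the three inner products
$\langle P_i,P_j\rangle$ with $i<j$ agree for each of the two matrices. This
forces $s_{12}s_{34}=s_{13}s_{24}=s_{14}s_{23}$. Choose $t_1$ with
$t_1^2=s_{12}s_{13}/s_{23}$, and put $t_j=s_{1j}/t_1$ for $j=2,3,4$. Then
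$s_{ij}=t_it_j$ for all $i<j$, so the two matrices differ by a scaling.
\end{proof}

\begin{Example}
The running example of \cite{PSV} is the Edge quartic
\[
 E\,=\,25(x^4+y^4+z^4)-34(x^2y^2+x^2z^2+y^2z^2).
\]
It equals \eqref{eq:heron} for $P_1=x^2-4y^2$, $P_2=z^2-4x^2$ and
$P_3=y^2-4z^2$. Factoring these three conics produces the matrix in
\cite[(1.5)]{PSV}. \qed
\end{Example}

The second count uses two standard facts, whose proofs we include.

\begin{Lemma}\label{lem:octad}
For every determinantal representation $M=xA+yB+zC$ of $f$, the quadrics
$u^TAu=u^TBu=u^TCu=0$ meet in eight distinct points of $\P^3$, and no four of
these points are coplanar.
\end{Lemma}

\begin{proof}
The partial derivatives of $\det(M)$ are the traces of $\adj(M)A$, $\adj(M)B$
and $\adj(M)C$. Since $f$ is smooth, $M(a)$ has rank at least $3$ for all
$a\neq0$. Let $u$ lie on the three quadrics, and suppose $M(a)u=0$ for some
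$a\neq0$. Then $\adj M(a)$ is a multiple of $uu^T$, so all three partial
derivatives vanish at $a$, which is impossible. Hence $Au,Bu,Cu$ are linearly
independent. This says that the quadrics meet transversally at every common
point, so they meet in eight points by B\'ezout's theorem.

No three of the points are collinear, since their line would lie on all three
quadrics. Suppose four of them lie in a plane. The conics through them in that
plane form only a pencil, so some quadric $M(a)$ with $a\neq0$ contains the
plane. Then $M(a)$ has rank at most $2$, a contradiction.
\end{proof}

These eight points are the \emph{Cayley octad} of $M$. Next, fix
$e\in\Q^3$ with $f(e)\neq0$.

\begin{Lemma}\label{lem:schur}
Let $M,M'$ be determinantal representations of $f$, and put $N=M(e)^{-1}M$ and
$N'=M'(e)^{-1}M'$. Then $M$ and $M'$ are equivalent if and only if the linear
system $NT=TN'$ has a constant solution $T\neq0$. Such a $T$ is invertible and
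unique up to a scalar, and $T^TMT$ is a scalar multiple of $M'$. In particular,
only scalar matrices $T$ can satisfy $T^TMT=M$.
\end{Lemma}

\begin{proof}
If $M'=T^TMT$, then $NT=TN'$. A proper non-zero subspace of $\C^4$ that is
invariant under all $N(a)$ would give a factorization of $f$, and likewise for
$N'$. By Schur's lemma, a solution $T\neq0$ is invertible and unique up to a
scalar. After replacing $M$ by $T^TMT$, we have $N=N'$. Transposing gives
$MM(e)^{-1}=M'M'(e)^{-1}$. So $Z=M(e)^{-1}M'(e)$ satisfies
$NZ=M(e)^{-1}M'=ZN$. Hence $Z$ is a scalar, and $M'$ is a multiple of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, second part]
Let $M$ be any determinantal representation. The matrix $T^TMT$ has zero
diagonal exactly when the columns of $T$ represent points of the Cayley octad.
By Lemma~\ref{lem:octad}, any four distinct points of the octad give an
invertible $T$. Rescaling the columns of $T$ amounts to scaling $T^TMT$. By the
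last sentence of Lemma~\ref{lem:schur}, different ordered quadruples give
different elements of $\mathcal H$. So every class contains exactly
$8\cdot7\cdot6\cdot5$ elements of $\mathcal H$. By
Proposition~\ref{prop:hollow}, the number of classes is
\[
 \frac{63\cdot12\cdot10\cdot8}{8\cdot7\cdot6\cdot5}\,=\,36 .
\]

For the algorithm, run through the matrices in \eqref{eq:formulaM}. They are
defined over $K$, and they meet every class. Keep a matrix whenever the linear
test of Lemma~\ref{lem:schur} shows it to be inequivalent to all those kept
before.
\end{proof}

\begin{Remark}
The columns of the solutions $T$ found along the way are the points of the
octads, so these are also computed over $K$. The constant $c$ in \eqref{eq:det}
is present in \cite[Proposition 2.2]{PSV} too, and in general it cannot be
removed over $K$. Indeed, by Lemma~\ref{lem:schur}, the constants of all
representations over $K$ lie in at most $36$ square classes of $K^*$, whereas
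all rational multiples of $f$ have the same field $K$.
\end{Remark}

\section{Definite Representations of Vinnikov Quartics}\label{sec:vinnikov}

A smooth real quartic is a \emph{Vinnikov quartic} if $\sV_\R(f)$ consists of
two nested ovals. This section proves the following result, which is
\cite[Theorem 4.3]{PSV}.

\begin{Thm}\label{thm:vinnikov}
Let $f\in\Q[x,y,z]$ be a smooth quartic with $f(x,0,0)=x^4$ and $f(x,y,0)$
squarefree. One can compute a diagonal matrix $D$ and a symmetric matrix $R$,
in radicals over $K$, such that $f=\det(xI+yD+zR)$. They can be chosen real if
and only if $f$ is a Vinnikov quartic with $e=(1,0,0)$ inside the inner oval.
\end{Thm}

The proof in \cite{PSV} quotes the existence of a real solution from the work
of Helton and Vinnikov \cite{HV}, which uses theta functions. For curves of any
degree there is an algebraic proof by Hanselka \cite{Han}, and an elementary
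construction of Hermitian representations in \cite{PV}. For quartics we can
read the real matrix off one Steiner complex. Real bitangents and families of
conics are used for a related purpose in \cite[\S 1]{KNP}. The one further fact
we need is Zeuthen's theorem \cite{Zeu} that a smooth real quartic has at least
four real bitangents.

\begin{Prop}\label{prop:definite}
Let $f$ be a Vinnikov quartic, let $e$ lie inside the inner oval, and suppose
$f(e)>0$. Then there are real bitangents $\ell,\ell'$ and complex bitangents
$m,n$ such that
\begin{equation}\label{eq:realM}
 M=\begin{pmatrix}\ell I_2&X\\X^T&\ell' I_2\end{pmatrix},
 \quad\text{where}\quad
 X=\begin{pmatrix}\re(m+n)&\im(n-m)\\ \im(m+n)&\re(m-n)\end{pmatrix},
\end{equation}
is a determinantal representation of $f$ and $M(e)$ is definite.
\end{Prop}

\begin{proof}
Let $\Omega\subset\P^2(\R)$ be the closed disc bounded by the inner oval. The
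set $\{f<0\}$ is the open annulus between the two ovals. Take any two real
bitangents $\ell,\ell'$. No line is contained in a disc, so both lines meet the
exterior of the outer oval, where $f>0$. Hence $\gamma>0$ in
\eqref{eq:formulaG}, and $f=p^2-qr$ with $p,q$ real and $r=\ell\ell'$. The
conics \eqref{eq:qt} satisfy
\begin{equation}\label{eq:rqt}
 r\,q_t\,=\,(p+tr)^2-f .
\end{equation}
The lines $\ell$ and $\ell'$ avoid the annulus, and therefore they avoid
$\Omega$. Changing the signs of $\ell$ and $q$ if necessary, we have $r>0$ on
$\Omega$ and on the annulus. By \eqref{eq:rqt}, each $q_t$ with $t\in\R$ is
positive on the annulus.

The set of $t\in\R$ such that $q_t\le0$ somewhere on $\Omega$ is compact. By
\eqref{eq:rqt}, it contains $t_0=-p(e)/r(e)$ in its interior. Let $s_1<s_2$ be
its minimum and maximum, and let $s$ be either of them. Then $q_s$ is
non-negative on $\Omega$ and has a zero there. The real zero set of a conic is
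connected, and that of $q_s$ avoids the annulus, so it lies in $\Omega$. The
complement of $\Omega$ is connected and contains the annulus, so $q_s$ is
positive on it. Thus $q_s$ is positive semidefinite and singular. By
Lemma~\ref{lem:six}, it is a product of two conjugate bitangents.

With $\delta=s_2-s_1$, we can therefore write
\[
 P_1=r=\ell\ell',\qquad P_2=\delta^{-2}q_{s_1}=m\bar m,\qquad
 P_3=\delta^{-2}q_{s_2}=n\bar n .
\]
These three isotropic conics have pairwise inner products $-2\delta^{-2}$. By
\eqref{eq:key}, the right side of \eqref{eq:heron} equals $4\delta^{-2}f$. At a
real point, $X$ is the matrix of the map $w\mapsto mw+n\bar w$ on $\C=\R^2$.
Its singular values are $\bigl||m|\pm|n|\bigr|$, and hence
\[
 \det(M)\,=\,\bigl(P_1-(|m|+|n|)^2\bigr)\bigl(P_1-(|m|-|n|)^2\bigr).
\]
This expands to the right side of \eqref{eq:heron}. Finally, \eqref{eq:rqt}
gives $q_s(e)<r(e)(s-t_0)^2$, so
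\[
 |m(e)|+|n(e)|\,<\,\sqrt{r(e)}\;\frac{(t_0-s_1)+(s_2-t_0)}{\delta}
 \,=\,\sqrt{\ell(e)\ell'(e)} .
\]
This inequality says that $M(e)$ is definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vinnikov}]
We diagonalize as in \cite[\S 4]{PSV}. Let $M=xA+yB+zC$ be a representation in
radicals over $K$, such as \eqref{eq:formulaM}. The matrix $A^{-1}B$ has four
distinct eigenvalues, and they are expressible in radicals. Its eigenvectors
are mutually orthogonal with respect to $A$. After normalizing them by square
roots, they are the columns of a matrix $T$ with $T^TMT=xI+yD+zR$. The
determinant is $f$, by comparing coefficients of $x^4$. If $M$ is real and $A$
is positive definite, then $T$ is real.

In the Vinnikov case we start from $\pm M$ in \eqref{eq:realM}, with
$\ell,\ell'$ defined over $K$. The triple $(P_1,P_2,P_3)$ has equal pairwise
inner products, so it is proportional to the triple used in
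\eqref{eq:formulaM}. Since $P_1$ is defined over $K$, so are $P_2$ and $P_3$.
We find them by trying the ten choices of two further pairs in the Steiner
complex of $\{\ell,\ell'\}$. The forms $m$ and $n$ then require one square root
each.

Conversely, suppose $D$ and $R$ are real. For $(y,z)$ on the unit circle, the
eigenvalues of $yD+zR$ are real. They are distinct, because $xI+yD+zR$ has rank
at least $3$. So the zeros of $f$ on the unit sphere form four disjoint loops
around the $x$-axis. The antipodal map identifies them in pairs, leaving two
nested ovals around $e$.
\end{proof}

\section{The Steiner Graph}\label{sec:graph}

Now let $f$ be a smooth real quartic that is positive on $\P^2(\R)$. A
\emph{vertex} is a real positive semidefinite Gram matrix of rank $3$. Two
distinct vertices $G,G'$ are \emph{adjacent} if $G+G'$ is singular, so that the
segment between them lies in the boundary of the Gram spectrahedron.
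Equivalently, their images $U$ and $U'$ meet non-trivially. This defines the
\emph{Steiner graph}. It is the notion of adjacency verified in
\cite[\S 6]{PSV} and adopted in \cite{Vil}. The segments need not be faces, by
\cite[Corollary 5.4]{Vil}.

\begin{Thm}\label{thm:graph}
There are exactly eight vertices, and the Steiner graph is $K_4\sqcup K_4$. For
generic $f$, the matrices in the interior of each of its twelve segments have
rank $5$.
\end{Thm}

The number eight is due to Powers, Reznick, Scheiderer and Sottile \cite{PRSS},
who work on the real Jacobian. Pfister and Scheiderer \cite{PS} gave an
elementary proof for generic $f$. Taking this number as known,
\cite[Theorem 6.2]{PSV} finds the twelve edges from a real Cayley octad and
checks the rank on an example by computer. Vill \cite[Theorem 4.14]{Vil} showed
that there are no further edges.

Our proof rests on an invariant that tells the two components apart. A triple
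$\mathbf q=(q_1,q_2,q_3)$ of real conics with no common real zero defines a map
\[
 \mathbf q/|\mathbf q|\,:\;\P^2(\R)\longrightarrow S^2 .
\]
The number of preimages of a regular value, taken modulo $2$, is independent of
that value and invariant under homotopy \cite[\S 4]{Mil}. We call it the
\emph{parity} of $\mathbf q$. It does not change under the action of
${\rm O}(3)$, so each vertex $G=\sum q_i\circ q_i$ has a parity.

\begin{Example}\label{ex:parity}
Consider the identity
\[
 (x^2-y^2)^2+(2xy)^2+(2z^2)^2\,=\,(2xz)^2+(2yz)^2+(x^2+y^2-2z^2)^2 .
\]
The left triple misses the point $(0,0,-1)\in S^2$, so it is even. The right
triple takes this value only at $(0:0:1)$, which is a regular point, so it is
odd. Let $L_0$ be the left Gram matrix minus the right one. \qed
\end{Example}

\begin{Lemma}\label{lem:relation}
Let $L=G-G'$ be the difference of two vertices. If $L$ is singular, then its
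kernel contains the evaluation at some point of $\P^2(\C)$. If $L$ is
invertible, then a real change of coordinates takes it to $\pm L_0$.
\end{Lemma}

\begin{proof}
Identify $S^*$ with the space of symmetric $3{\times}3$-matrices $Y$, so that
evaluation at $a$ becomes $aa^T$. Then $L$ is a quadratic form in $Y$ that
vanishes in rank one. Such forms make up a space of dimension $21-15=6$, so
$L=\tr(\Lambda\adj Y)$ for a real symmetric matrix $\Lambda$. Changes of
coordinates act on $\Lambda$ by congruence. After diagonalizing $\Lambda$, we
have
\[
 L=\lambda_1(y^2\!\circ z^2-yz\circ yz)+\lambda_2(x^2\!\circ z^2-xz\circ xz)
 +\lambda_3(x^2\!\circ y^2-xy\circ xy),
\]
and only the signs of the $\lambda_i$ matter. If, say, $\lambda_3=0$, then the
kernel contains the evaluation at any point with
$z=\lambda_1y^2+\lambda_2x^2=0$. If all $\lambda_i$ are non-zero, then $L$ is
invertible, and so $L=G-G'$ has signature $(3,3)$. Three equal signs would give
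signature $(1,5)$ or $(5,1)$. Hence we may assume $\lambda=\pm(4,4,-4)$, and
this is $\pm L_0$.
\end{proof}

\begin{Lemma}\label{lem:opposite}
Distinct vertices that are not adjacent have opposite parity.
\end{Lemma}

\begin{proof}
Here $U\cap U'=0$, so $G-G'$ is invertible, and we may assume $G-G'=L_0$. The
pairs of real triples $(\mathbf q,\mathbf q')$ with
$\sum q_i\circ q_i-\sum q_i'\circ q_i'=L_0$ form one orbit of ${\rm O}(3,3)$.
For each such pair, the six conics span $S$ and $|\mathbf q|=|\mathbf q'|$, so
neither triple has a real zero. Every component of ${\rm O}(3,3)$ meets
${\rm O}(3)\times{\rm O}(3)$. Hence both parities are constant on the orbit,
and they differ by Example~\ref{ex:parity}.
\end{proof}

\begin{Lemma}\label{lem:three}
Every vertex $G$ has exactly three neighbors, and they have the same parity as
$G$.
\end{Lemma}

\begin{proof}
The inner product is positive definite on the real conics in $U$. So $\Gamma$
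has no real points, and its six singular conics form three conjugate pairs
$\{u,\bar u\}$. Fix one pair, and scale $u=\ell\ell'$ so that $\re u$ and
$\im u$ are orthonormal. Then $G=p\circ p+u\circ\bar u$ with $p$ real. Since
$f$ is smooth, $p,u,\bar u$ have no common complex zero. In particular, the
lines $\ell,\ell',\bar\ell,\bar\ell'$ are distinct. Regrouping them gives a
vertex
\begin{equation}\label{eq:regroup}
 G'\,=\,p\circ p+u'\circ\bar u',\qquad u'=\ell\,\bar\ell' ,
\end{equation}
which depends only on the chosen pair.

Let $a$ and $a'$ be the real points of $\ell$ and $\ell'$. The space
$W=\spn(u,\bar u,u',\bar u')$ is spanned by the products of a line through $a$
and a line through $a'$. It has dimension $4$ if $a\neq a'$, and dimension $3$
otherwise. Also $p\notin W$, since $p(a)\neq0$. So $\dim(U+U')=1+\dim W$ is $5$
or $4$, and $G'$ is a neighbor of $G$. The image of $G-G'$ is $W$. This is
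clear if $\dim W=4$, and otherwise it holds because a non-zero tensor of rank
at most $2$ cannot multiply out to zero. Thus $G'$ determines
$U\cap W=\spn(u,\bar u)$, and the three pairs give three different neighbors.

For both triples $(\re u,\im u,p)$ and $(\re u',\im u',p)$, the preimages of
$(0,0,1)$ are those of the points $a,a'$ at which $p>0$. If $a\neq a'$, these
points are regular for both maps. If $a=a'$, we choose the sign of $p$ so that
there are no preimages. Hence $G$ and $G'$ have the same parity.

Conversely, let $G'$ be any neighbor of $G$. Then $G-G'$ is singular, so its
kernel contains an evaluation, by Lemma~\ref{lem:relation}. The conics in $U$
have no common zero. Hence the real or the imaginary part $\phi$ of this
evaluation satisfies $G\phi=G'\phi\neq0$. The conic $p=G\phi$ has squared
length $\phi(p)$ for both inner products, and we scale it to length one.
Extending $p$ to orthonormal bases gives $G=p\circ p+u\circ\bar u$ and
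$G'=p\circ p+u'\circ\bar u'$, with $u\bar u=u'\bar u'$. Since $G\neq G'$, the
conic $u'$ is not a multiple of $u$ or of $\bar u$. By unique factorization,
$u$ is a product of two lines and $G'$ is given by \eqref{eq:regroup}.
\end{proof}

The last step is Hilbert's continuity argument \cite{Hil}, as outlined in
\cite{PS}. We apply it to each parity separately.

\begin{Lemma}\label{lem:both}
Every smooth positive quartic has vertices of both parities.
\end{Lemma}

\begin{proof}
Positive quartics form an open convex cone in $\R^{15}$. A singular one is
singular at two distinct conjugate points, and this imposes six independent
linear conditions. So the singular ones form a semialgebraic set of dimension
at most $4+9=13$. Hence the set $\sP$ of smooth positive quartics is connected.

Let $\sP'\subseteq\sP$ consist of the quartics $|\mathbf q|^2$ with $\mathbf q$
of a given parity. Triples with $|\mathbf q|^2$ smooth are dense, so perturbing
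Example~\ref{ex:parity} shows that $\sP'$ is non-empty. It is closed in $\sP$,
because $\mathbf q\mapsto|\mathbf q|^2$ is proper and parity is locally
constant. If $|\mathbf q|^2$ is smooth, then $q_1,q_2,q_3$ have no common
complex zero. They form a regular sequence, and the quotient ring has Hilbert
series $(1+t)^3$. So the derivative $\mathbf h\mapsto2\sum q_ih_i$ maps onto
the space of quartics. Thus $\sP'$ is also open, and $\sP'=\sP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The vertices of each parity form a non-empty complete graph, by
Lemmas~\ref{lem:opposite} and~\ref{lem:both}. By Lemma~\ref{lem:three}, each of
these two graphs has four vertices, and no edge joins them. The rank in the
interior of a segment is $\dim(U+U')$, which is $5$ unless $a=a'$ in the proof
of Lemma~\ref{lem:three}. In that case $f-p^2$ is a product of four concurrent
lines. Such quartics $f$ depend on at most $6+5+2=13$ parameters, so they are
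not generic.
\end{proof}

\end{document}
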